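\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[linktocpage=true]{hyperref}
\setlist[enumerate]{leftmargin=5ex,label=\arabic*)}

\newcommand{\zig}{\mathcal{Z}}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ol}{\overline}
\newcommand{\p}[1]{\overset{#1}{+}}
\newcommand{\m}[1]{\overset{#1}{-}}
\DeclareMathOperator{\Fin}{Fin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Semifinite harmonic functions: a short proof]
{A short proof of the classification of semifinite harmonic functions
on the zigzag graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

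\begin{abstract}
We give an elementary proof of Safonkin's classification of the indecomposable
semifinite harmonic functions on the zigzag graph. Each such function is
recovered from its values on a copy of the Pascal graph, where it is a monomial.
One bijection, which adds a colored box to a zigzag, then gives the explicit
formula. The description of the finite harmonic functions is not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The vertices of the zigzag graph $\zig$ are the words in two letters $+$ and $-$,
and an edge goes from $\la$ to $\mu$ when $\mu$ is $\la$ with one more letter
inserted. A function $\zig\to[0,+\infty]$ is \emph{harmonic} if its value at
each $\la$ is the sum of its values at these words $\mu$. The finite harmonic
functions were found by A.~V.~Gnedin and G.~I.~Olshanski \cite{GO06}, whose proof
rests on a theorem of S.~Jacka and J.~Warren on random orders \cite{JW07}.

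N.~Safonkin \cite[Theorem 5.5]{Saf22} classified the indecomposable
\emph{semifinite} harmonic functions. Up to a factor, they are explicit functions
$\varphi_{t,w}$. Here $t$ is a zigzag with finitely many rows and columns, some
of them infinite, and $w$ lists the growth frequencies of the infinite ones. His
proof follows the method of A.~J.~Wassermann \cite[Chapter III, \S6]{Was81}, see
also \cite{Saf21,NS22}. It embeds an ideal of the support $\zig(t)$ into a direct
product of smaller graphs, and rules out semifinite functions on the product by
means of its ring structure. The finite functions on the product are then
obtained from a theorem on direct products and the Gnedin--Olshanski theorem.
The infinite values come from two versions of a lemma of R.~P.~Boyer.

In this paper we prove the same result, Theorem \ref{main}, directly from the
definitions. We keep Wassermann's idea of extending a function from an ideal, but
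use a smaller ideal. It consists of the words $t(x)$ obtained by giving the
infinite rows and columns of $t$ finite lengths $x_1,\dots,x_m$, and it is a
Pascal graph. The proof has three steps.
\begin{enumerate}
\item On this ideal an indecomposable function dominates its own shifts, so it is
a multiple of the monomial $w_1^{x_1}\cdots w_m^{x_m}$.
\item Where $\varphi_{t,w}$ is finite, it counts colorings of the boxes of a
zigzag. Adding boxes of random colors leads into the Pascal ideal almost surely.
So at these vertices the extension of the monomial is a multiple of
$\varphi_{t,w}$.
\item At all other vertices a single inequality shows that the extension is
infinite.
\end{enumerate}
This uses no ring structure, no theorem on direct products, and no part of the
Gnedin--Olshanski classification.

Several ingredients are known, and we include their proofs. Section
\ref{sec:general} is the elementary part of Wassermann's method as presented in
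\cite{Saf21}. The definitions in Sections \ref{sec:coideals} and \ref{sec:main}
that enter the theorem, and the statements of Lemmas \ref{factor} and
\ref{infinite}, are from \cite{Saf22}. Pascal ideals also occur there, in
examples and auxiliary arguments. The shift argument is classical for random
walks \cite{CD60,DSW60}, and the extremality of the monomials is a case of the
Hewitt--Savage theorem \cite{HS55}. Our rule for adding a box is the oriented
paintbox construction of \cite{GO06}, started from an arbitrary colored zigzag.
A reduction to Bernoulli measures in a similar spirit was used for other graphs
by A.~M.~Vershik and F.~V.~Petrov \cite{VP22}. What is new here is the second
step, Proposition \ref{key}, and the resulting reduction of the whole theorem to
the Pascal ideal.

\subsection{Organization of the paper}
Section \ref{sec:zig} describes the edges of $\zig$. Section \ref{sec:general}
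defines semifinite harmonic functions and extension from an ideal. Section
\ref{sec:coideals} introduces the graphs $\zig(t)$ and their Pascal ideals.
Theorem \ref{main} is stated and proved in Section \ref{sec:main}. For
completeness, Section \ref{sec:whole} gives the known passage from the graphs
$\zig(t)$ to the whole of $\zig$.

\section{The zigzag graph}\label{sec:zig}

By a \emph{word} we mean a finite, possibly empty, sequence of letters $+$ and
$-$. Its length is denoted by $|\la|$, and its maximal runs of equal letters are
called \emph{blocks}. We write $\la\le\mu$ if $\la$ is obtained from $\mu$ by
deleting letters. If exactly one letter is deleted, we write $\la\nearrow\mu$ and
call $\mu$ a \emph{cover} of $\la$. These pairs are the edges of the
\emph{zigzag graph} $\zig$.

A word of length $n$ is identified with a \emph{zigzag} of $n+1$ boxes. The
$j$-th letter \emph{joins} the $j$-th box to the next one, which lies to the
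right for $+$ and below for $-$. In \cite{GO06,Saf22} the graph has one more
vertex, the zigzag with no boxes. Its only cover is the one-box zigzag $\square$,
so a harmonic function takes the same value at both, and we omit it.

A zigzag has a \emph{gap} between any two consecutive boxes and one at each end.
To \emph{insert a box} into a gap means to put a new box there, joined by $+$ to
the preceding box and by $-$ to the following box, when these exist. In terms of
words, we replace one letter by ${+}{-}$, or put $-$ at the beginning, or put $+$
at the end.

\begin{lemma}[cf.\ {\cite[\S2]{GO06}}]\label{covers}
Inserting a box gives a bijection between the gaps of $\la$ and the covers of
$\la$.
\end{lemma}

\begin{proof}
A plus added to $\la$ can be slid to the right, without changing the resulting
word, until it stands before a minus or at the end. Different places of this kind
give different words, since they differ in the numbers of pluses before, between
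and after the minuses. These covers are the insertions at the minuses of $\la$
and at its end. In the same way, an added minus slides to the left and gives the
insertions at the pluses and at the beginning.
\end{proof}

\section{Graded graphs and semifinite harmonic functions}\label{sec:general}

\subsection{Semifinite harmonic functions}
Let $\Ga$ be a graded graph with finite levels, in which every vertex has a
cover. We write $|\la|$ for the level of $\la$ and $\dim(\la,\mu)$ for the number
of paths $\la\nearrow\dots\nearrow\mu$. An \emph{ideal} is a set of vertices
closed under taking covers, and a \emph{coideal} is the complement of an ideal.

A function $\varphi\colon\Ga\to[0,+\infty]$ is \emph{harmonic} if
$\varphi(\la)=\sum_{\mu:\la\nearrow\mu}\varphi(\mu)$ for all $\la$. With the
convention $0\cdot\infty=0$, it follows that
\begin{equation}\label{iterate}
\varphi(\la)=\sum_{|\mu|=N}\dim(\la,\mu)\varphi(\mu),\qquad N\ge|\la|.
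\end{equation}
Thus $\varphi$ weakly decreases along paths. The set
$\Fin\varphi=\{\varphi<+\infty\}$ is an ideal, and the \emph{support}
$\{\varphi>0\}$ is a coideal. We call $\varphi$ \emph{finite} if
$\Fin\varphi=\Ga$.

Let $K_0(\Ga)$ be the real vector space generated by the vertices, with relations
$\la=\sum_{\mu:\la\nearrow\mu}\mu$. Let $K_0^+(\Ga)$ be the cone of non-negative
combinations of vertices, and write $b\le_K a$ if $a-b$ lies in this cone. A
harmonic function extends to $K_0^+(\Ga)$ by linearity, and the extended map is
monotone.

\begin{definition}
A harmonic function $\varphi$ that is not finite is \emph{semifinite} if
\begin{equation}\label{semifinite}
\varphi(a)=\sup\{\varphi(b)\mid b\in K_0^+(\Ga),\ b\le_K a,\
\varphi(b)<+\infty\}\qquad\text{for all }a\in K_0^+(\Ga).
\end{equation}
It is then \emph{indecomposable} if every finite or semifinite harmonic function
$\psi\le\varphi$ that is not identically zero on $\Fin\varphi$ is proportional to
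$\varphi$ on $\Fin\varphi$.
\end{definition}

\subsection{Extension from an ideal}
Let $h$ be a finite harmonic function on an ideal $I\subset\Ga$. Its
\emph{extension} is
\[
\ol h(\la)=\lim_{N\to\infty}\ \sum_{\mu\in I,\ |\mu|=N}\dim(\la,\mu)h(\mu),
\qquad\la\in\Ga.
\]

\begin{lemma}[cf.\ {\cite[\S3]{Saf21}}]\label{ext}
\leavevmode
\begin{enumerate}
\item The limit exists, and $\ol h$ is a finite or semifinite harmonic function
equal to $h$ on $I$. If $\varphi$ is harmonic on $\Ga$ and $\varphi\ge h$ on $I$,
then $\varphi\ge\ol h$.
\item A semifinite harmonic function $\varphi$ is the extension of its
restriction to $\Fin\varphi$. In particular, $\Fin\varphi$ is not empty.
\item Let $\varphi$ be semifinite and indecomposable. If $I\subset\Fin\varphi$
and $0\ne h\le\varphi|_I$, then $\ol h=c\varphi$ on all of $\Ga$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $N\ge|\la|$. Since $h$ is harmonic, the $N$-th sum equals the part of the
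next sum contributed by paths that are already in $I$ at level $N$. So the sums
weakly increase, and they are constant if $\la\in I$. Sorting paths by their
first edge shows that $\ol h$ is harmonic, and \eqref{iterate} gives
$\varphi\ge\ol h$. The elements $b_N=\sum_{\mu\in I,\,|\mu|=N}\dim(\la,\mu)\mu$
satisfy $b_N\le_K\la$, $\ol h(b_N)<+\infty$ and $\ol h(b_N)\to\ol h(\la)$. This
proves \eqref{semifinite} for vertices, and by linearity for all $a$.

2) Let $h$ be the restriction, so that $\ol h\le\varphi$. If $b\le_K\la$ and
$\varphi(b)<+\infty$, then $b$ is a non-negative combination of vertices of
$\Fin\varphi$. Hence $\varphi(b)=\ol h(b)\le\ol h(\la)$, and \eqref{semifinite}
gives $\varphi\le\ol h$.

3) By 1) we have $\ol h\le\varphi$, so $\ol h=c\varphi$ on $\Fin\varphi$ with
$c>0$. By 1) and 2), $c^{-1}\ol h\ge\varphi$ everywhere. Hence both functions are
infinite outside $\Fin\varphi$.
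\end{proof}

\section{Coideals of the zigzag graph}\label{sec:coideals}

\subsection{Templates and Pascal ideals}

\begin{definition}
A \emph{cluster} is a sign with a multiplicity in $\{1,2,\dots,\infty\}$. A
\emph{template} $t$ is a finite sequence of clusters of alternating signs, of
which $m\ge1$ are infinite. For $x\in\mathbb Z_{\ge1}^m$, let $t(x)$ be the word
obtained by replacing the infinite multiplicities with $x_1,\dots,x_m$. We set
\[
\zig(t)=\{\la\in\zig\mid\la\le t(x)\text{ for some }x\}.
\]
\end{definition}

Thus $\la\in\zig(t)$ if and only if $\la$ has a \emph{placement} in $t$. By this
we mean a weakly increasing, sign-preserving map from letters to clusters, under
which no cluster receives more letters than its multiplicity. Let $e_1,\dots,e_m$
be the standard basis of $\mathbb Z^m$.

\begin{lemma}\label{pascal}
The word $t(x)$ has only one placement in $t$, and its covers in $\zig(t)$ are
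$t(x+e_1),\dots,t(x+e_m)$. The coideal $\zig(t)$ determines $t$.
\end{lemma}

\begin{proof}
Let $t$ have $l$ clusters. In a placement, different blocks use disjoint sets of
clusters. So a word of $\zig(t)$ has at most $l$ blocks, and if it has exactly
$l$, then its $j$-th block goes to the $j$-th cluster. In particular, a cover of
$t(x)$ in $\zig(t)$ can only lengthen a block, and the cluster of that block must
be infinite. Finally, the words of $\zig(t)$ with the most blocks give the signs
of $t$, and the suprema of their block lengths give the multiplicities.
\end{proof}

It follows that for each $L\ge1$ the set
\[
P_L=\{t(x)\mid x_1,\dots,x_m\ge L\}
\]
is an ideal of $\zig(t)$ isomorphic to the $m$-dimensional Pascal graph. Every
word of $\zig(t)$ lies below some word of $P_L$.

\subsection{Semifinite templates}

A cluster is \emph{separating} if it has multiplicity $1$ and stands between two
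infinite clusters. The letters of all other finite clusters are the \emph{flange
letters}. A template is \emph{semifinite} if it has a flange letter. The maximal
runs of infinite and separating clusters are called \emph{sections}. Each section
is a template that begins and ends with an infinite cluster, and
\[
t=a_0\,t_1\,a_1\cdots t_k\,a_k,
\]
where $t_1,\dots,t_k$ are the sections and the words $a_j$ consist of the flange
letters. Only $a_0$ and $a_k$ may be empty.

\begin{definition}
For a flange letter $c$, let $t^c(x)$ be the word $t(x)$ with $c$ deleted. We set
\[
J(t)=\{\la\in\zig\mid\la\le t^c(x)\text{ for some $c$ and $x$}\}.
\]
\end{definition}

This is a coideal. Each of its words has a placement that leaves some finite
cluster not full, so $t(x)\notin J(t)$ by Lemma \ref{pascal}.

\begin{lemma}[cf.\ {\cite[Lemma 4.15]{Saf22}}]\label{factor}
Every $\la\in\zig(t)\setminus J(t)$ has a unique factorization
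\[
\la=a_0\,\la^{(1)}a_1\cdots\la^{(k)}a_k,\qquad\la^{(j)}\in\zig(t_j).
\]
The covers of $\la$ in $\zig(t)$ are obtained, each exactly once, by replacing
one factor $\la^{(j)}$ with one of its covers in $\zig(t_j)$.
\end{lemma}

\begin{proof}
An occurrence of $\la$ as a subword of $t(x)$ uses every flange letter, so it
gives a factorization. Suppose there are two factorizations. Then some flange
letter $c$ stands at position $p$ of $\la$ in one of them and at position $q>p$
in the other. Take $x$ large. By the second factorization, the first $p$ letters
of $\la$ fit into the part of $t(x)$ before $c$. By the first, the remaining
letters fit into the part after $c$. Hence $\la\le t^c(x)$, a contradiction.

A cover $\mu\in\zig(t)$ of $\la$ is also outside $J(t)$, so it has a
factorization. The letter deleted to obtain $\la$ is not a flange letter, because
$\la\notin J(t)$. So it is deleted from one factor, and the result is the
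factorization of $\la$. Conversely, each replacement gives a cover in $\zig(t)$,
and these covers are distinct by uniqueness.
\end{proof}

\section{Harmonic functions on \texorpdfstring{$\zig(t)$}{Z(t)}}\label{sec:main}

\begin{definition}
A \emph{zigzag growth model} $(t,w)$ consists of a template $t$ with $m$ infinite
clusters and positive numbers $w_1,\dots,w_m$ with sum $1$. It is
\emph{semifinite} if $t$ is.
\end{definition}

We number the infinite clusters $1,\dots,m$ from left to right and call them
\emph{colors}. So each color has a sign, and it can be compared with any cluster
by its position in $t$. We write $w^x=w_1^{x_1}\cdots w_m^{x_m}$.

Let $s$ be a section. An \emph{$s$-coloring} of a word assigns colors of $s$ to
its boxes in weakly increasing order, so that consecutive boxes of the same color
are joined by the sign of that color. A \emph{coloring} of
$\la\in\zig(t)\setminus J(t)$ is a choice of a $t_j$-coloring of $\la^{(j)}$ for
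each $j$. Its \emph{weight} is $w^y$, where $y_i$ is the number of boxes of color
$i$.

\begin{definition}\label{def:phi}
For $\la\in\zig(t)$ we put
\[
\varphi_{t,w}(\la)=
\begin{cases}
\text{the sum of the weights of all colorings of }\la,&\la\notin J(t),\\
+\infty,&\la\in J(t).
\end{cases}
\]
\end{definition}

An $s$-coloring cuts a zigzag into possibly empty rows and columns, one for each
color of $s$. So the sum above is the product
$F_{\la^{(1)}}(v_1)\cdots F_{\la^{(k)}}(v_k)$ of \cite[Definition 5.3]{Saf22},
where $v_j$ is the part of $w$ that belongs to $t_j$.

\begin{example}
Let $t=\p1\,\m\infty\,\p\infty\,\m1\,\p\infty$, as in \cite[Example 4.16]{Saf22}.
The first plus is the only flange letter, and the colors $1,2,3$ have signs
$-,+,+$. The word $\la={+}{-}{-}$ lies neither in $J(t)$ nor in $P_1$. Its only
factor ${-}{-}$ has the colorings $111$, $112$, $113$ and $123$, so
\[
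\varphi_{t,w}(\la)=w_1^3+w_1^2w_2+w_1^2w_3+w_1w_2w_3.
\]
On the Pascal ideal we have $\varphi_{t,w}(t(x))=(w_1+w_2)w_3\cdot w^x$.
\end{example}

\begin{theorem}[Safonkin]\label{main}
Let $t$ be a semifinite template.
\begin{enumerate}
\item For every growth model $(t,w)$, the function $\varphi_{t,w}$ on $\zig(t)$
is strictly positive, harmonic, semifinite and indecomposable.
\item Every function on $\zig(t)$ with these four properties is a positive
multiple of some $\varphi_{t,w}$.
\item Different semifinite growth models give different functions, even up to a
constant factor.
\end{enumerate}
\end{theorem}

We first show that $\varphi_{t,w}$ is the extension of a monomial from any of the
ideals $P_L$. This holds for an arbitrary growth model.

\subsection{Colored zigzags}

\begin{lemma}\label{monomial}
\leavevmode
\begin{enumerate}
\item A word that has an $s$-coloring belongs to $\zig(s)$.
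\item There is a constant $C>0$ such that $\varphi_{t,w}(t(x))=Cw^x$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Consider a letter that follows a box of color $i$. Send it to the infinite
cluster $i$ if their signs agree, and to the next cluster otherwise. In the
second case the following box has a larger color, so the next cluster exists in
$s$, and this case occurs at most once for each $i$. In both cases the cluster of
the letter lies weakly between the colors of the two boxes that it joins. So we
have a placement in $s$.

2) The factor of $t(x)$ belonging to a section $s$ has only one placement in $s$,
by Lemma \ref{pascal}. By the proof of 1), in any $s$-coloring of this factor the
color of a box is at least the cluster of the letter before it and at most the
cluster of the letter after it. Conversely, any choice of colors of $s$ within
these bounds is an $s$-coloring: it is weakly increasing, and a letter between
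two boxes of color $i$ lies in the cluster $i$.

So the boxes are colored independently. The $x_i-1$ boxes between two letters of
the infinite cluster $i$ must have color $i$. The other boxes lie at the ends of
a factor or between two of its blocks. Each of them touches an infinite cluster,
so it has a non-empty set of admissible colors, and this set does not depend on
$x$.
\end{proof}

Take a colored word $\la\in\zig(t)\setminus J(t)$ and a color $i$ of a section
$t_j$. To \emph{add the color $i$} means to insert a box of color $i$ into
$\la^{(j)}$, in the sense of Section \ref{sec:zig}, at the following gap. The new
box goes after all boxes of smaller colors and before all boxes of larger colors.
Among the boxes of color $i$, it goes last if $i$ is positive and first if $i$ is
negative.

\begin{lemma}\label{growth}
Let $\la\in\zig(t)\setminus J(t)$. Adding a color is a bijection
\[
\{\text{colorings of }\la\}\times\{1,\dots,m\}\longrightarrow
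\bigsqcup_{\mu\in\zig(t):\ \la\nearrow\mu}\{\text{colorings of }\mu\}.
\]
Adding the color $i$ multiplies the weight by $w_i$.
\end{lemma}

\begin{proof}
By Lemma \ref{factor} it suffices to treat one factor $\nu$ and its section $s$.
By Lemma \ref{monomial}, covers of $\nu$ outside $\zig(s)$ have no $s$-colorings,
so we may allow all covers of $\nu$.

The new box is preceded by $+$ and followed by $-$. The preceding box can share
its color only if this color is positive, and the following box only if it is
negative. So the result is an $s$-coloring.

Conversely, take an $s$-colored cover of $\nu$. By Lemma \ref{covers} it
determines the inserted box. This box is preceded by $+$ and followed by $-$, so
it is the last box of its color if the color is positive, and the first if it is
negative. In particular, if it has two neighbors, their colors differ. Removing
it therefore leaves an $s$-coloring of $\nu$, and this is the inverse map.
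\end{proof}

\subsection{Extension from the Pascal ideal}

The next lemma is \cite[Lemma 5.6]{Saf22}. We prove it by the idea of Boyer's
lemma, see \cite[Theorem 1.10]{Boy83} and \cite[p.~149]{Was81}, in a form that
treats all flange letters alike.

\begin{lemma}\label{infinite}
A strictly positive harmonic function $\varphi$ on $\zig(t)$ is infinite on
$J(t)$.
\end{lemma}

\begin{proof}
Let $c$ be a flange letter. Deleting $c$ from $t(x)$ merges two blocks only if
$c$ is a whole block between them. In that case they do not both come from
infinite clusters, since $c$ is not separating. So the $m$ infinite clusters lie
in $m$ different blocks of $t^c(x)$, and the words $t^c(x+e_i)$ are $m$ distinct
covers of $t^c(x)$. They lie in $J(t)$, so $t(x)$ is one more cover. Hence
\[
\varphi(t^c(x))\ge\varphi(t(x))+\sum_{i=1}^m\varphi(t^c(x+e_i)).
\]
Since $\varphi(t(x))=\sum_i\varphi(t(x+e_i))$, induction on $N$ gives
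$\varphi(t^c(x))\ge N\varphi(t(x))$ for all $N$ and $x$. Thus $\varphi$ is
infinite at $t^c(x)$, and hence at all words below it.
\end{proof}

\begin{proposition}\label{key}
For every $L\ge1$, the function $\varphi_{t,w}$ is the extension of its
restriction to $P_L$, and it is strictly positive. For
$\la\in\zig(t)\setminus J(t)$ we have
\begin{equation}\label{escape}
\lim_{N\to\infty}\ \sum_{\substack{\mu\in\zig(t)\setminus P_L\\ |\mu|=|\la|+N}}
\dim(\la,\mu)\,\varphi_{t,w}(\mu)=0.
\end{equation}
\end{proposition}

\begin{proof}
Call the sequence of colors $1,2,\dots,m$ a \emph{round}. We claim that adding
$L+1$ consecutive rounds to any colored word gives a word of $P_L$. Afterwards
each color has at least $L+1$ boxes, so it gives a run of at least $L$ letters of
its sign. Any other letter of a factor joins two consecutive colors $i$ and $i+1$
of one section.
\begin{itemize}
\item If $i$ and $i+1$ have opposite signs, this letter lengthens one of their
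two runs.
\item If both are positive, then after the first round only $i$ is inserted into
the gap between them, and each insertion leaves $-$ there. If both are negative,
only $i+1$ is inserted there, and it leaves $+$. Either way the letter fills the
separating cluster.
\end{itemize}
This proves the claim. Further additions stay in $P_L$, since it is an ideal.

Apply Lemma \ref{growth} $N$ times. It matches the pairs (a path of length $N$
from $\la$, a coloring of its end) with the pairs (a coloring of $\la$, a
sequence of colors $i_1,\dots,i_N$). Weights are preserved if the sequence has
weight $w_{i_1}\cdots w_{i_N}$, that is, if its terms are independent with
distribution $w$. Summing over all pairs shows that $\varphi_{t,w}$ satisfies
\eqref{iterate} at every $\la\notin J(t)$.

Cut the sequence into segments of length $q=m(L+1)$. Each segment consists of
$L+1$ rounds with probability $\delta=(w_1\cdots w_m)^{L+1}>0$. By the claim, the
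sum in \eqref{escape} is at most
$(1-\delta)^{\lfloor N/q\rfloor}\varphi_{t,w}(\la)$, which tends to zero.

Let $h$ be the restriction of $\varphi_{t,w}$ to $P_L$. By \eqref{iterate} and
\eqref{escape}, $\ol h=\varphi_{t,w}$ outside $J(t)$. Lemma \ref{monomial} gives
$h>0$, and every word of $\zig(t)$ lies below a word of $P_L$, so $\ol h$ is
strictly positive. By Lemma \ref{infinite}, $\ol h=+\infty=\varphi_{t,w}$ on
$J(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1) The set $J(t)$ is not empty. So $\varphi_{t,w}$ is strictly positive, harmonic
and semifinite by Proposition \ref{key} and Lemma \ref{ext}.

Let $\psi\le\varphi_{t,w}$ be harmonic, and put $g(x)=\psi(t(x))\le Cw^x$.
Formula \eqref{iterate} on the Pascal graph gives
\[
g(x)=\sum_y\binom Ny g(x+y),\qquad
g(x+e_i)=\sum_y\frac{y_i}{N}\binom Ny g(x+y),
\]
where $y\in\mathbb Z_{\ge0}^m$ runs over the vectors with sum $N$ and
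$\binom Ny$ is the multinomial coefficient. Therefore
\[
|g(x+e_i)-w_ig(x)|\le Cw^x\sum_y\binom Ny w^y\Bigl|\frac{y_i}N-w_i\Bigr|
\le\frac{Cw^x}{\sqrt N},
\]
because under the multinomial distribution $y_i/N$ has mean $w_i$ and variance at
most $1/N$. Letting $N\to\infty$, we get $g(x+e_i)=w_ig(x)$. So
$\psi=c\varphi_{t,w}$ on $P_1$ for some $c\in[0,1]$.

On $\zig(t)\setminus J(t)$ the difference $\psi-c\varphi_{t,w}$ satisfies
\eqref{iterate}, vanishes on $P_1$, and is bounded in absolute value by
$\varphi_{t,w}$. By \eqref{escape} it is zero. Hence $\varphi_{t,w}$ is
indecomposable.

2) Let $\varphi$ have the four properties. By Lemma \ref{ext} it is finite at
some word, hence on some $P_L$. For each $i$ the shift
$t(x)\mapsto\varphi(t(x+e_i))$ is a strictly positive harmonic function on $P_L$,
and it is at most $\varphi$. By part 3) of Lemma \ref{ext} there is $w_i>0$ such
that
\[
\varphi(t(x+e_i))=w_i\,\varphi(t(x)),\qquad t(x)\in P_L.
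\]
Summing over $i$ gives $w_1+\dots+w_m=1$. By Lemma \ref{monomial},
$\varphi=c\varphi_{t,w}$ on $P_L$ for some $c>0$. Both sides are the extensions
of their restrictions to $P_L$, by part 3) of Lemma \ref{ext} and by Proposition
\ref{key}. So they agree on $\zig(t)$.

3) The support $\zig(t)$ determines $t$ by Lemma \ref{pascal}. By Lemma
\ref{monomial}, $w_i$ is the ratio of the values at $t(x+e_i)$ and $t(x)$.
\end{proof}

\subsection{Harmonic functions on the whole zigzag graph}\label{sec:whole}

We finish with the reduction of $\zig$ to the graphs $\zig(t)$, following
\cite[\S4]{Saf22}. It uses one standard fact, see \cite[Exercise 7.93]{Sta99} or
\cite[\S3]{GO06}. The fundamental quasisymmetric functions $F_\la$ are linearly
independent elements of a commutative algebra, each product $F_\la F_\nu$ is a
non-zero combination of them with non-negative coefficients, and
$F_\square F_\la=\sum_{\mu:\la\nearrow\mu}F_\mu$.

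\begin{corollary}
The indecomposable semifinite harmonic functions on $\zig$ are exactly the
positive multiples of the functions $\varphi_{t,w}$, continued by zero outside
$\zig(t)$, where $(t,w)$ is a semifinite growth model.
\end{corollary}

\begin{proof}
A path that ends in $\zig(t)$ lies in $\zig(t)$. So, by parts 1) and 2) of Lemma
\ref{ext}, a harmonic function on $\zig(t)$ is semifinite if and only if its
continuation by zero is. The same then holds for indecomposability. It remains to
show that the support $S$ of an indecomposable semifinite function $\varphi$ on
$\zig$ equals $\zig(t)$ for a semifinite $t$.

\emph{The support is not all of $\zig$.} This is Wassermann's argument
\cite[p.~146]{Was81}. Put $\varphi(F_\la)=\varphi(\la)$ and extend linearly to
non-negative combinations $G$, so that $\varphi(F_\square G)=\varphi(G)$. As
$F_\square^{|\la|+1}-F_\la$ is such a combination, we have
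$\varphi(F_\la F_\nu)\le\varphi(\nu)$, and by symmetry
$\varphi(F_\la F_\nu)\le\varphi(\la)$. Fix $\nu\in\Fin\varphi$. Then
$\psi(\la)=\varphi(F_\la F_\nu)$ is a finite harmonic function with
$\psi\le\varphi$. If $S=\zig$, then $\psi>0$, so $\psi=c\varphi$ on
$\Fin\varphi$ with $c>0$. Parts 1) and 2) of Lemma \ref{ext} give
$\varphi\le c^{-1}\psi<+\infty$, a contradiction.

\emph{Any $\la,\mu\in S$ have a common upper bound in $S$.} By part 2) of Lemma
\ref{ext} there is $\nu\ge\mu$ with $0<\varphi(\nu)<+\infty$. By part 3),
$\varphi$ is the extension of its restriction to the ideal of words above $\nu$.
Since $\varphi(\la)>0$, some word of $S$ lies above both $\la$ and $\nu$.

\emph{The support comes from a template.} A word with at least $2n$ blocks
contains every word of length $n$. As $S\ne\zig$, the number of blocks has a
maximum $l$ on $S$. Taking common upper bounds, we see that every word of $S$
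lies below a word of $S$ with $l$ blocks. We also see that all such words have
the same sequence of signs, and that their vectors of block lengths form a
directed set for the coordinatewise order. Let $t$ have these signs, with the
suprema of the block lengths as multiplicities. Some supremum is infinite,
because every word of $S$ has a cover in $S$. Thus $t$ is a template and
$S=\zig(t)$.

The proof of part 2) of Theorem \ref{main} applies to any template, so
$\varphi=c\varphi_{t,w}$ on $S$. Since $\varphi$ is not finite, $J(t)$ is not
empty, that is, $t$ is semifinite.
\end{proof}

\end{document}
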